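\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Composite Rational Functions and the Number of Terms of Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of terms of a composite rational function $g\circ h$ over $\C$, written in lowest terms. We prove that, if $h$ is not a M\"obius transform of $ax^n+bx^{-n}$, then $\deg g$ is at most a constant times this number, where the constant depends only on $h$. This order of magnitude is optimal. The bound of Fuchs and Zannier, which is uniform in $h$, is exponential in the number of terms.

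As a consequence, the number of terms of the $n$-th iterate of a rational function of degree $d\geq 2$ is comparable to $d^n$, unless the function is $ax^{\pm d}$. If the function has an exceptional point, or a multiplier that is not an algebraic integer, the same lower bound holds for fractions that are not in lowest terms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
For a Laurent polynomial $P$, let $t(P)$ be its number of non-zero terms. For a non-constant $f\in\C(x)$, we set
\[
\ell(f)=t(P)+t(Q),\qquad\text{where } f=P/Q \text{ with } P,Q\in\C[x]\text{ coprime}.
\]
We write $\ell^*(f)$ for the minimum of $t(P)+t(Q)$ over all representations $f=P/Q$, coprime or not. Thus
\begin{equation}\label{eq:trivial}
\ell^*(f)\leq \ell(f)\leq 2\deg f+2.
\end{equation}

A function with few terms can have arbitrarily large degree, but its decompositions $f=g\circ h$ are severely constrained. We call a non-constant $h\in\C(x)$ \emph{special} if $h=\mu(ax^n+bx^{-n})$ for a M\"obius transformation $\mu$, an integer $n\geq1$ and $a,b\in\C$. Fuchs and Zannier \cite{FZ} proved that
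\begin{equation}\label{eq:FZ}
\deg g\leq 2016\cdot 5^{\ell^*(g\circ h)}
\end{equation}
whenever $h$ is not special. This leaves open the true order of magnitude of $\deg g$ as a function of the number of terms. Our first result determines it, for every inner function $h$, when the composite is written in lowest terms.

\begin{theorem}\label{thm:main}
Let $h\in\C(x)$ be non-constant and not special. There exists $C=C(h)>0$ such that
\[
\deg g\leq C\,\ell(g\circ h)
\]
for every non-constant $g\in\C(x)$.
\end{theorem}

By \eqref{eq:trivial}, the order of magnitude cannot be improved for any $h$. In other words, a positive proportion of the coefficients of $g\circ h$ are non-zero, however $g$ is chosen.

\begin{example}
The special functions have to be excluded. If $h=x^n$ and $g=x^m$, then $\ell(g\circ h)=2$. If $h=x^n+x^{-n}$ and $g$ is the Chebyshev polynomial of degree $m$, then $g\circ h=(x^{2mn}+1)/x^{mn}$ has three terms.
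\end{example}

Fuchs and Zannier applied \eqref{eq:FZ} to the iterates $F^n$ of a rational function $F$, and obtained a lower bound for their number of terms that is linear in $n$. Theorem \ref{thm:main} gives the exact order of growth.

\begin{theorem}\label{thm:iterates}
Let $F\in\C(x)$ have degree $d\geq2$, and assume that $F$ is not of the form $ax^{\pm d}$. There exists $c=c(F)>0$ such that
\[
c\,d^n\leq \ell(F^n)\leq 2d^n+2
\]
for all $n\geq1$.
\end{theorem}

The quantity $\ell^*$ can be much smaller than $\ell$, as $(x^N-1)/(x-1)$ shows. Our last result rules out such savings for a large class of dynamical systems. Recall that a point of $\bP^1$ is \emph{exceptional} for $F$ if its backward orbit is finite.

\begin{theorem}\label{thm:unreduced}
Let $F$ be as in Theorem \ref{thm:iterates}. Suppose that at least one of the following is true:
\begin{enumerate}
\item $F$ has an exceptional point;
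\item $F$ has a periodic point whose multiplier is not an algebraic integer.
\end{enumerate}
Then there exists $c=c(F)>0$ such that $\ell^*(F^n)\geq c\,d^n$ for all $n\geq 1$.
\end{theorem}

\begin{remark}\label{rem:limits}
Our results fall short of a linear version of \eqref{eq:FZ} in two respects. First, the constant in Theorem \ref{thm:main} depends on $h$, and our proof does not make it explicit. Second, we bound $\deg g$ in terms of $\ell^*$ only under additional hypotheses; see Proposition \ref{prop:cover} and Remark \ref{rem:coordinates}. In particular, we do not answer the following question.
\end{remark}

\begin{question}
Is there an absolute constant $C$ such that $\deg g\leq C\,\ell^*(g\circ h)$ for all non-constant $g$ and all non-special $h$?
\end{question}

\subsection{Lacunary Polynomials and Composition}
The study of composite functions with few terms began with questions of Erd\H{o}s and R\'enyi on powers of polynomials, which were answered by Schinzel \cite{Schinzel}. Zannier \cite{Z07} proved that if $g$ and $h$ are polynomials, $h$ is not of the form $ax^n+b$, and $g\circ h$ has $l$ non-constant terms, then $\deg g\leq 2l(l-1)$. For the iterates of a polynomial, this gives a lower bound of order $d^{n/2}$. Zannier \cite{Z08} then proved Schinzel's conjecture that the number of terms of $h$ is also bounded in terms of $l$. The case of rational functions is due to Fuchs and Zannier \cite{FZ} for the outer factor, and we refer to Fuchs, Mantova and Zannier \cite{FMZ} for the inner factor and further generalizations.

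The bounds on $\deg g$ in \cite{Z07,FZ} rest on height inequalities for unit equations over function fields. We work instead with the distribution of zeros. It is classical that the zeros of a polynomial with few terms are spread evenly in angle; see Hayman \cite{Hayman}. Our version of this principle comes from the lemma of Tur\'an \cite{Turan}, in the form given by Nazarov \cite{Nazarov}. It shows that a failure of Theorem \ref{thm:main} produces a probability measure $\nu$ on $\bP^1$ such that $h^*\nu$ is invariant under rotations.

A non-special $h$ can admit such a measure in two ways. The measure $h^*\nu$ may be carried by $\{0,\infty\}$, in which case $h$ is essentially a Laurent polynomial. Here we apply Tur\'an's lemma to a high derivative of the numerator or denominator, whose order is chosen by an averaging argument. Otherwise, $h^*\nu$ turns out to be the area form of a metric of constant positive curvature. If this happens at every archimedean place, then a certain invariant of $h$ has all of its conjugates in $(0,1)$, so it is not integral at some prime $p$. We then finish by counting $p$-adic zeros, following Lenstra \cite{Lenstra}.

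\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the complex and $p$-adic estimates that we need. In Section \ref{sec:laurent}, we bound from below the number of terms of a Laurent polynomial with a non-linear symmetry at infinity. In Section \ref{sec:measures}, we describe the rotation-invariant measures of the form $h^*\nu$. Theorems \ref{thm:main} and \ref{thm:iterates} are proved in Section \ref{sec:proof}. Section \ref{sec:unreduced} treats fractions that are not in lowest terms and contains the proof of Theorem \ref{thm:unreduced}.

\section{Preliminaries on Lacunary Polynomials}\label{sec:prelim}

\subsection{Complex zeros}
We begin with the lemma of Haj\'os, which follows from the non-vanishing of the Vandermonde determinant.

\begin{fact}\label{fact:hajos}
A non-zero root of a non-zero polynomial $P$ has multiplicity less than $t(P)$.
\end{fact}

For a Laurent polynomial $P=\sum c_ax^a$ and $r>0$, put $\|P\|_r=\sum|c_a|r^a$. If $E$ is a measurable subset of a circle, we write $|E|$ for its length divided by the length of the circle.

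\begin{theorem}[Tur\'an--Nazarov, {\cite[Section 1]{Nazarov}}]\label{thm:nazarov}
There is an absolute constant $C_0\geq1$ such that, for every non-zero Laurent polynomial $P$ over $\C$ and every $E\subseteq\{|x|=r\}$ with $|E|>0$,
\[
\|P\|_r\leq \left(\frac{C_0}{|E|}\right)^{t(P)}\sup_E|P|.
\]
\end{theorem}

It follows that $\log|P|$ is close to a radial function.

\begin{lemma}\label{lem:radial}
For every non-zero Laurent polynomial $P$ and every $r>0$,
\[
\int_0^{2\pi}\Bigl|\log|P(re^{i\theta})|-\log\|P\|_r\Bigr|\,\frac{d\theta}{2\pi}\leq(1+\log C_0)\,t(P).
\]
\end{lemma}

\begin{proof}
The function $\log\|P\|_r-\log|P|$ is non-negative on the circle. By Theorem \ref{thm:nazarov}, the set $E$ on which it exceeds $u\,t(P)$ satisfies $|E|\leq\min\{1,C_0e^{-u}\}$. Now integrate over $u>0$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic zeros}
We normalize the absolute value of $\C_p$ by $|p|=1/p$. By a \emph{small disc} we mean a set
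\[
\{x\in\C_p:|x-x_0|\leq\rho|x_0|\},\qquad x_0\in\C_p^*,\quad 0<\rho<1.
\]
The next lemma is a form of an estimate of Lenstra \cite{Lenstra}. We include a proof, since we need a bound that is linear in the number of terms.

\begin{lemma}\label{lem:padic}
Let $D\subset\C_p$ be a small disc. There exists $C>0$ such that every non-zero $P\in\C_p[x]$ has at most $C\,t(P)$ zeros in $D$, counted with multiplicity.
\end{lemma}

\begin{proof}
After rescaling, $D=\{|x-1|\leq\rho\}$. Fix an integer $s\geq1$ with $p^{1/p^s}\leq\rho^{-1/2}$. Write $P=\sum_{i=1}^tc_ix^{a_i}$, where $t=t(P)$. Then $P(1+z)=\sum_j b_jz^j$ with
\[
b_j=\sum_{i=1}^tc_i\phi_j(a_i),\qquad \phi_j(a)=\binom aj .
\]

Suppose that $a\in\C_p$ lies within $p^{-s}$ of an integer. For each $1\leq e\leq s$, at least $\lfloor j/p^e\rfloor$ of the factors $a,a-1,\dots,a-j+1$ have absolute value at most $p^{-e}$. Hence
\[
|\phi_j(a)|\leq p^{\sum_{e>s}\lfloor j/p^e\rfloor}\leq p^{j/p^s}.
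\]
It follows that every divided difference of $\phi_j$ of order $r$ at distinct integer nodes has absolute value at most $p^{sr+j/p^s}$. Indeed, if the nodes are congruent modulo $p^s$, this comes from Cauchy's estimates on a disc of radius $p^{-s}$. If not, two of the nodes are at distance greater than $p^{-s}$, and we use the recursion for divided differences and induction on $r$.

Newton's interpolation formula at the nodes $a_1,\dots,a_t$ gives
\[
b_j=\sum_{r=0}^{t-1}\phi_j[a_1,\dots,a_{r+1}]\,u_r,\qquad u_r=\sum_{i=1}^tc_i(a_i-a_1)\cdots(a_i-a_r).
\]
Each $u_r$ is an integral linear combination of $b_0,\dots,b_r$. Setting $b=\max_{r<t}|b_r|$, we obtain $|b_j|\leq p^{st+j/p^s}b$ for all $j$. In particular $b\neq0$.

The number $J$ of zeros of $P$ in $D$ is the largest index at which $|b_j|\rho^j$ is maximal. Therefore
\[
b\rho^t\leq|b_J|\rho^J\leq b\,p^{st}\rho^{J/2},
\]
which gives $J\leq2t\bigl(1+s\log p/\log(1/\rho)\bigr)$.
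\end{proof}

\begin{proposition}\label{prop:cover}
Let $h\in\C_p(x)$, and assume that $h(\mathcal D)=\bP^1(\C_p)$ for some finite union $\mathcal D$ of small discs. Then there exists $C>0$ such that $\deg g\leq C\,\ell^*(g\circ h)$ for every non-constant $g\in\C_p(x)$.
\end{proposition}

\begin{proof}
Write $g\circ h=P/Q$, and choose $c\in\C_p$ with $\deg g$ distinct preimages under $g$. Each of these has a preimage under $h$ in $\mathcal D$. So the non-zero polynomial $P-cQ$ has at least $\deg g$ zeros in $\mathcal D$. It has at most $t(P)+t(Q)$ terms, and we conclude by Lemma \ref{lem:padic}.
\end{proof}

We will apply these results to complex functions by means of field isomorphisms $\C\simeq\C_p$. If $\lambda\in\C$ is not an algebraic integer, then there are a prime $p$ and such an isomorphism for which the image of $\lambda$ has absolute value greater than $1$.

\section{Laurent Polynomials with a Symmetry at Infinity}\label{sec:laurent}

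This section is devoted to the following proposition.

\begin{proposition}\label{prop:symmetry}
Let
\[
\iota(x)=\omega x\bigl(1+\alpha x^{-k}+O(x^{-k-1})\bigr)
\]
be holomorphic for large $|x|$, where $|\omega|=1$, $\alpha\neq0$ and $k\geq1$. There exists $C>0$ with the following property. If $P$ is a Laurent polynomial with largest exponent $N\geq1$ and $P\circ\iota=P$, then $N\leq C\,t(P)$.
\end{proposition}

In the variable $x^k$, the germ $\iota$ is close to an affine map, and affine symmetries survive differentiation. We will see that all the derivatives of $P$ in this variable are small on a fixed arc. If $P$ has few terms, then for one of these derivatives this is incompatible with Theorem \ref{thm:nazarov}.

We first fix some notation. After conjugating by a dilation, we may assume that $k\alpha=1$. Put
\[
L(x)=\omega x(1+x^{-k})^{1/k},\qquad \tau=\iota^{-1}\circ L.
\]
Then $\tau(x)=x(1+O(x^{-k-1}))$, so $\tau(x)^k=x^k(1+\eta(x))$ with $\eta=\sum_{i>k}\eta_ix^{-i}$. Choose $R\geq3$ such that
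\begin{equation}\label{eq:eta}
\sum_{i>k}|\eta_i|r^{-i/k}\leq\frac1{4r}\qquad\text{for all }r\geq R-1.
\end{equation}
The number $R$ depends only on $\iota$. The hypothesis on $P$ becomes $P\circ L=P\circ\tau$.

Write $P=\sum_{s\in\Sigma}c_sx^{ks}$, where $\Sigma\subset\frac1k\Z$ and all $c_s$ are non-zero. For an integer $A\geq0$, let $D_A$ be the operator from Laurent series in $1/x$ to polynomials that is defined term by term by
\[
D_Ax^{ks}=\begin{cases}\binom sAx^{k(s-A)}&\text{if }s\geq A,\\[2pt]0&\text{if }s<A.\end{cases}
\]
We set
\[
B_A=D_AP,\qquad M_A(r)=\|B_A\|_{r^{1/k}}=\sum_{s\in\Sigma,\ s\geq A}|c_s|\binom sAr^{s-A}.
\]

\begin{lemma}\label{lem:arc}
There is an arc $I$ of the circle $\{|y|^k=R\}$ with $|I|=1/(6k)$ such that
\[
\sup_I|B_A|\leq3M_A(R-\tfrac12)\qquad\text{for all }A\geq0.
\]
\end{lemma}

\begin{proof}
Let $r=|x|^k\geq R-1$. If $s<A$, then $D_A$ annihilates both $L^{ks}$ and $\tau^{ks}$. So fix $s\geq A$ and put $\sigma=s-A$. We will use the identity $\binom sj\binom{s-j}A=\binom sA\binom\sigma j$. It gives
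\[
D_A(L^{ks})=\omega^{ks}\binom sA\sum_{0\leq j\leq\sigma}\binom\sigma jx^{k(\sigma-j)}.
\]
The same sum taken over all $j\geq0$ equals $\omega^{kA}\binom sAL(x)^{k\sigma}$. Since $\bigl|\binom\sigma j\bigr|\leq1$ for $j>\sigma$, and $r\geq2$, the two sums differ by at most $2\binom sA$. Thus
\begin{equation}\label{eq:L}
\bigl|D_A(P\circ L)(x)-\omega^{kA}B_A(L(x))\bigr|\leq2M_A(1).
\end{equation}

Next, $\tau^{ks}=x^{ks}\sum_j\binom sj\eta^j$. Every monomial of $\eta^j$ has the form $x^{-ke}$ with $e\geq j$. It contributes to $D_A(\tau^{ks})$ only if $e\leq\sigma$. In that case $j\leq\sigma$ and $0\leq\binom{s-e}A\leq\binom{s-j}A$. Using \eqref{eq:eta}, we find
\[
|D_A(\tau^{ks})(x)|\leq\binom sAr^\sigma\sum_{0\leq j\leq\sigma}\binom\sigma j(4r)^{-j}\leq\binom sA(r+\tfrac14)^\sigma.
\]
The last step holds because the Taylor remainder of order $\lfloor\sigma\rfloor+1$ of $(1+u)^\sigma$ is non-negative for $u\geq0$. Hence $|D_A(P\circ\tau)(x)|\leq M_A(r+\frac14)$. Together with \eqref{eq:L} and $P\circ L=P\circ\tau$, this yields
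\begin{equation}\label{eq:BL}
|B_A(L(x))|\leq3M_A(|x|^k+\tfrac14)\qquad\text{whenever }|x|^k\geq R-1.
\end{equation}

Let $I$ consist of the points $\omega z$ with $|z|^k=R$ and $|\arg z|\leq\pi/(6k)$. For such $z$, the point $x=z(1-z^{-k})^{1/k}$ satisfies $L(x)=\omega z$ and $x^k=z^k-1$. Moreover
\[
(R-1)^2\leq|z^k-1|^2\leq R^2-\sqrt3R+1\leq(R-\tfrac34)^2.
\]
The lemma now follows from \eqref{eq:BL}.
\end{proof}

Let $A_1=\lfloor N/k\rfloor$. For $0\leq A<A_1$, define
\[
q_A(r)=\frac{(A+1)\,r\,M_{A+1}(r)}{M_A(r)}.
\]
This is the mean value of $\sigma\cdot\mathbf 1_{\{\sigma\geq1\}}$, where $\sigma=s-A$, when the terms of $M_A(r)$ are taken as weights. In particular, $q_A$ is positive and non-decreasing in $r$. We say that $A$ is \emph{regular} if
\[
q_A(2R)\leq81\,q_A(R-\tfrac12).
\]

\begin{lemma}\label{lem:regular}
At most $(A_1+1)/4$ of the integers $0\leq A<A_1$ are not regular.
\end{lemma}

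\begin{proof}
We have the telescoping product
\[
\prod_{A=0}^{A_1-1}q_A(r)=A_1!\,r^{A_1}\frac{M_{A_1}(r)}{M_0(r)}.
\]
The exponents of $r$ in $M_{A_1}$ lie in $[0,1)$, the function $M_0$ is non-decreasing, and $2R\leq3(R-\frac12)$. Therefore
\[
\prod_{A=0}^{A_1-1}\frac{q_A(2R)}{q_A(R-\frac12)}\leq3^{A_1+1}.
\]
Every factor is at least $1$, and it exceeds $3^4$ when $A$ is not regular.
\end{proof}

Given $0<\eps<1$, we say that $A$ is \emph{$\eps$-sparse} if $\#(\Sigma\cap[A,A+T])\leq\eps T$ for all real $T\geq1$.

\begin{lemma}\label{lem:sparse}
At most $4t(P)/\eps$ of the integers $0\leq A<A_1$ are not $\eps$-sparse.
\end{lemma}

\begin{proof}
Each such integer lies in an interval of some length $T\geq1$ that contains more than $\eps T$ points of $\Sigma$. From these finitely many intervals, extract a family with the same union in which no point is covered more than twice. Its total length is at most $2t(P)/\eps$, and an interval of length $T\geq1$ contains at most $2T$ integers.
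\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symmetry}]
Choose $0<\eps<1$, depending only on $\iota$, such that
\begin{equation}\label{eq:eps}
82\,\eps\log(6kC_0)\leq\frac1{4R},\qquad e^{-1/(4R\eps)}<\frac18.
\end{equation}
We claim that no integer $0\leq A<A_1$ is both regular and $\eps$-sparse. By Lemmas \ref{lem:regular} and \ref{lem:sparse}, the claim gives $A_1\leq(A_1+1)/4+4t(P)/\eps$. Since $N<k(A_1+1)$, this proves the proposition.

Suppose that $A$ is regular and $\eps$-sparse. Then every exponent $\sigma$ occurring in $M_A$ is at least $1/\eps$. Hence $q_A$ is the derivative of $\log M_A$ with respect to $\log r$, and
\[
q:=q_A(R-\tfrac12)\geq1/\eps.
\]
Put $M=M_A(R)$. On the interval $[R-\frac12,2R]$ we have $q\leq q_A\leq81q$, so
\[
M_A(R-\tfrac12)\leq e^{-q/(2R)}M,\qquad M_A(2R)\leq2^{81q}M.
\]
Write $B_A=B'+B''$, where $B'$ consists of the terms with $\sigma\leq82q$. Then
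\[
\|B''\|_{R^{1/k}}\leq2^{-82q}M_A(2R)\leq2^{-q}M.
\]
Thus $\|B'\|_{R^{1/k}}\geq M/2$, while Lemma \ref{lem:arc} gives
\[
\sup_I|B'|\leq3e^{-q/(2R)}M+2^{-q}M\leq4e^{-q/(2R)}M.
\]
Since $A$ is $\eps$-sparse, $t(B')\leq82\eps q$. Theorem \ref{thm:nazarov} and \eqref{eq:eps} now imply
\[
\frac12\leq4\,(6kC_0)^{82\eps q}\,e^{-q/(2R)}\leq4e^{-q/(4R)}<\frac12,
\]
which is absurd.
\end{proof}

\section{Rotation-Invariant Pullback Measures}\label{sec:measures}

Let $h\in\C(x)$ be non-constant, and let $Z$ be an irreducible component of the curve
\[
\{h(x)=h(y)\}\subset\bP^1\times\bP^1.
\]
Both projections of $Z$ are surjective, so we may define a non-zero rational function on $Z$ by
\[
\kappa_Z=\frac{dx/x}{dy/y}.
\]
These functions detect whether $h$ is special.

\begin{lemma}\label{lem:special}
If $\kappa_Z$ is constant for every component $Z$, then $h$ is special.
\end{lemma}

\begin{proof}
Consider the local biholomorphisms $\iota$ with $h\circ\iota=h$. The graph of each of them lies in some $Z$, and the constants $\kappa_Z$ multiply under composition. So these constants form a finite subset of $\C^*$ that is closed under multiplication. They are rational, as one sees by comparing residues on the normalization of $Z$. Hence they equal $\pm1$, and every component has the form $y=cx^{\pm1}$.

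Consequently, $h$ is invariant under a group of $\deg h$ transformations $x\mapsto cx^{\pm1}$, and it generates the fixed field of this group. That field is generated by a function of the form $x^n$ or $x^n+bx^{-n}$.
\end{proof}

For a measure $\nu$ on $\bP^1$, the pullback $h^*\nu$ is defined by
\[
\int\phi\,d(h^*\nu)=\int\sum_{h(x)=b}\phi(x)\,d\nu(b),
\]
where preimages are counted with multiplicity. Let $\vartheta$ be the derivation of the function field $\C(Z)$ with $\vartheta x=x$.

\begin{proposition}\label{prop:sphere}
Assume that $\kappa=\kappa_Z$ is not constant. Suppose that $\nu$ is a probability measure on $\bP^1$ such that the restriction $\sigma$ of $h^*\nu$ to $\C^*$ is non-zero and invariant under all rotations $x\mapsto e^{i\theta}x$. Then there exist a rational number $\beta>0$ and a real number $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:ode}
\vartheta^2\kappa=\beta^2(\kappa+1-2\lambda).
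\end{equation}
Furthermore, there exist $w_1,w_2\in\C(Z)^*$ with
\begin{equation}\label{eq:w}
\frac{dw_1}{w_1}=\beta\frac{dx}x,\qquad\frac{dw_2}{w_2}=\beta\frac{dy}y,\qquad(w_1-1)(w_2-1)=\frac1\lambda.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\sigma$ is the area form of a conformal metric of constant curvature on $\C^*$. Note that $\sigma$ has no atoms, and that its support is a union of circles centered at $0$. Let $S$ be one of these circles.

Near all but finitely many points $x_0\in S$, a branch of $Z$ is the graph of a local biholomorphism $\iota$ with values in $\C^*$, the function $h$ is injective near $x_0$ and near $\iota(x_0)$, and $\kappa$ is a holomorphic function of $x$ with $\kappa'(x_0)\neq0$. The map $\iota$ preserves $\sigma$. So near $x_0$, the measure $\sigma$ is preserved by the real flows of the holomorphic vector fields
\[
\xi_1=ix\frac{\partial}{\partial x},\qquad\xi_2=\iota^*\xi_1=\kappa\,\xi_1.
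\]
It is then also preserved by the flows of their real linear combinations.

Suppose that $\kappa$ is real on an arc of $S$ around $x_0$. Then $\xi_2-\kappa(x_0)\xi_1$ vanishes at $x_0$, and its derivative there is $ix_0\kappa'(x_0)$, which is real and non-zero. In one direction of time, its flow contracts a neighbourhood of $x_0$ to the point $x_0$. Since $\sigma$ is finite and has no atoms, this neighbourhood has measure zero. This contradicts $x_0\in\supp\sigma$. We may therefore choose $x_0$ so that $\kappa(x_0)\notin\R$.

Write $x=e^{u+i\theta}$ and $\sigma=\rho(u)\,du\,d\theta$, where $\rho$ is a priori a distribution. Near $x_0$, the real vector field associated with $\xi_2$ is $v_1\partial_u+v_2\partial_\theta$, with $v_1,v_2$ real-analytic and $v_1\neq0$. Invariance of $\sigma$ means that
\[
\partial_u(v_1\rho)+(\partial_\theta v_2)\rho=0.
\]
For fixed $\theta$, this is a non-singular linear differential equation for $\rho$. Hence $\rho$ is a positive real-analytic function near $u=\log|x_0|$. The flows of $\xi_1$ and $\xi_2$ are conformal and preserve area, so they are isometries of the metric $\rho(u)(du^2+d\theta^2)$. As the two fields are transverse, the curvature of this metric is constant near $x_0$, and so near $S$.

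In particular, $\supp\sigma$ is open as well as closed in $\C^*$. It follows that $\rho$ is positive and smooth on all of $\R$, and that
\[
(\log\rho)''=-2K\rho
\]
for a constant $K$. A positive integrable function on $\R$ cannot have a convex logarithm, so $K>0$. Solving the equation, we get
\[
\rho(u)=\frac{\beta^2}{K\cosh^2(\beta(u-u_0))}
\]
for some $\beta>0$ and $u_0\in\R$. Up to a constant factor, our metric is therefore the pullback of the spherical metric by any local branch of $(e^{-u_0}x)^\beta$.

Fix a local branch $y=\iota(x)$ of $Z$ as above, and let $w$ and $\widetilde w$ be branches of $(e^{-u_0}x)^\beta$ and $(e^{-u_0}y)^\beta$. Since $\iota$ is an orientation-preserving isometry,
\[
\widetilde w=\frac{aw+b}{cw+d},\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}\in\mathrm{SU}(2).
\]
Put $\lambda=ad=|a|^2$. Then
\[
\kappa=\frac{dw/w}{d\widetilde w/\widetilde w}=ac\,w+(2\lambda-1)+\frac{bd}w.
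\]
Since $\kappa$ is not constant, $ab\neq0$, and thus $0<\lambda<1$. From $\vartheta w=\beta w$ we obtain \eqref{eq:ode}, together with
\[
\vartheta\kappa+\beta(\kappa+1-2\lambda)=2\beta ac\,w.
\]
So $w$ and $\widetilde w$ belong to $\C(Z)$. Comparing residues in $dw/w=\beta\,dx/x$ shows that $\beta$ is rational. Finally, the functions $w_1=-cw/d$ and $w_2=c\widetilde w/a$ satisfy \eqref{eq:w}, because
\[
w_1-1=-\frac{cw+d}d,\qquad w_2-1=-\frac1{a(cw+d)}.\qedhere
\]
\end{proof}

\begin{example}
The situation of Proposition \ref{prop:sphere} does occur. The function $h=(1+x^2)/(1+x)$ is invariant under $x\mapsto(1-x)/(1+x)$, which is a rotation of the sphere. So the spherical area form is a pullback under $h$. Here $\beta=1$ and $\lambda=1/2$, and the proof of Theorem \ref{thm:main} for this function will take place at the prime $2$.
\end{example}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:iterates}}\label{sec:proof}

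\begin{proof}[Proof of Theorem \ref{thm:main}]
We distinguish two cases according to the fibers of $h$.

\smallskip
\textbf{Case 1:} Some fiber of $h$ is contained in $\{0,\infty\}$. After absorbing a M\"obius transformation into $g$, we may assume that $h$ is a Laurent polynomial. The substitutions $x\mapsto x^e$, for non-zero integers $e$, do not change $\ell$. So we may also assume that the exponents of $h$ have greatest common divisor $1$. Since $h$ is not special, these exponents do not all lie in $\{-1,0,1\}$. Replacing $x$ by $1/x$ if necessary, we arrange that the largest exponent $n$ is at least $2$.

Near infinity we can write $h=\phi^n$, where $\phi$ is holomorphic with a simple pole at infinity. Let $\omega$ be a primitive $n$-th root of unity and put $\iota=\phi^{-1}\circ(\omega\phi)$. Then $h\circ\iota=h$ and $\iota(x)=\omega x+O(1)$. We cannot have $\iota(x)=\omega x$, since all exponents of $h$ would then be divisible by $n$. So $\iota$ is as in Proposition \ref{prop:symmetry}.

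Write $g=g_1/g_2$ with $g_1,g_2$ coprime polynomials. The Laurent polynomials $g_1(h)$ and $g_2(h)$ have no common zero in $\C^*$, so
\[
\ell(g\circ h)=t(g_1(h))+t(g_2(h)).
\]
Both are invariant under $\iota$, and one of them has largest exponent $n\deg g$. The result follows from Proposition \ref{prop:symmetry}.

\smallskip
\textbf{Case 2:} Every fiber of $h$ meets $\C^*$. Assume that the theorem fails. Then there are functions $g_j$, of degrees $m_j$, such that
\begin{equation}\label{eq:fail}
\ell(g_j\circ h)/m_j\longrightarrow0.
\end{equation}
By Lemma \ref{lem:special}, we can fix a component $Z$ on which $\kappa=\kappa_Z$ is not constant.

Let $\nu_j$ be the divisor of zeros of $g_j$ on $\bP^1$ divided by $m_j$, viewed as a probability measure. Passing to a subsequence, we have $\nu_j\to\nu$ weakly, and hence $h^*\nu_j\to h^*\nu$. Let $P_j$ be the numerator of $g_j\circ h$ in lowest terms. On $\C^*$ we have
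\[
h^*\nu_j=\frac1{2\pi m_j}\Delta\log|P_j|.
\]
By Lemma \ref{lem:radial} and \eqref{eq:fail}, the function $m_j^{-1}\log|P_j|$ differs from a radial function by a term that tends to $0$ in $L^1_{\mathrm{loc}}(\C^*)$. Therefore the restriction of $h^*\nu$ to $\C^*$ is invariant under rotations. Its mass is at least $1$, because every fiber of $h$ meets $\C^*$. Proposition \ref{prop:sphere} now provides $\beta$, $\lambda$, $w_1$ and $w_2$ satisfying \eqref{eq:ode} and \eqref{eq:w}.

Let $\gamma$ be any field automorphism of $\C$. It preserves degrees and numbers of terms, so the argument above applies equally to $\gamma(h)$, $\gamma(g_j)$ and $\gamma(Z)$. Since $1$ and $\kappa$ are linearly independent, the numbers $\beta^2$ and $\lambda$ are determined by \eqref{eq:ode}. Hence the constant $\lambda$ attached to $\gamma(Z)$ is $\gamma(\lambda)$, and we conclude that
\[
\gamma(\lambda)\in(0,1)\qquad\text{for all }\gamma\in\operatorname{Aut}(\C).
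\]
So $\lambda$ is algebraic and its norm lies in $(0,1)$. In particular, it is not an algebraic integer.

Identify $\C$ with $\C_p$, for a suitable prime $p$, in such a way that $|\lambda|>1$ in $\C_p$. Put $\rho=|\lambda|^{-1/2}<1$. By \eqref{eq:w}, at every $\C_p$-point of the normalization of $Z$ we have
\[
|w_1-1|\leq\rho\qquad\text{or}\qquad|w_2-1|\leq\rho.
\]
Write $\beta=e/q$ with $e,q$ positive integers. Then $w_1^q=c_1x^e$ and $w_2^q=c_2y^e$ for non-zero constants $c_1,c_2$. If $|w_1-1|\leq\rho$, then $|c_1x^e-1|\leq\rho$. Factoring the left-hand side, we see that $|x/x_0-1|\leq\rho^{1/e}$ for one of the $e$ roots $x_0$ of $c_1x^e=1$. The same reasoning applies to $y$.

We have found a finite union $\mathcal D$ of small discs such that every point $(x,y)\in Z(\C_p)$ has $x\in\mathcal D$ or $y\in\mathcal D$. The function $h(x)=h(y)$ maps $Z$ onto $\bP^1$, so $h(\mathcal D)=\bP^1(\C_p)$. By Proposition \ref{prop:cover},
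\[
m_j\leq C\,\ell^*(g_j\circ h)\leq C\,\ell(g_j\circ h)
\]
for a constant $C$ independent of $j$. This contradicts \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterates}]
The upper bound is \eqref{eq:trivial}. For the lower bound, we claim that some iterate of $F$ is not special.

A special function of degree $m$ has local degree at least $m/2$ at both $0$ and $\infty$. Suppose that all iterates of $F$ are special. By the chain rule, $F$ is then totally ramified at $F^i(0)$ for all large $i$. There are at most two totally ramified points, so the orbit of $0$ enters a cycle of such points. This cycle is its own preimage, and therefore contains $0$. The same holds for $\infty$. Thus $0$ and $\infty$ are both exceptional. Since there are at most two exceptional points, $F^{-1}\{0,\infty\}=\{0,\infty\}$, which forces $F=ax^{\pm d}$. This proves the claim.

Choose $j$ such that $h=F^j$ is not special. For $n>j$, Theorem \ref{thm:main} applied to $g=F^{n-j}$ gives $d^{n-j}\leq C\,\ell(F^n)$. The finitely many remaining values of $n$ are covered by decreasing $c$.
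\end{proof}

\section{Fractions That Are Not in Lowest Terms}\label{sec:unreduced}

If $P$ and $Q$ have a common factor, then the zeros of $P$ are no longer given by a pullback measure, and the argument of Section \ref{sec:measures} is unavailable. Two kinds of information are insensitive to such a factor: the size of $P/Q$, and lower bounds on the number of zeros in a given set. The proof of Theorem \ref{thm:unreduced} uses only these.

\begin{proof}[Proof of Theorem \ref{thm:unreduced}]
Write $F^n=P_n/Q_n$ with $t(P_n)+t(Q_n)=\ell^*(F^n)$. It suffices to prove the lower bound for large $n$.

\smallskip
\textbf{Condition (1).} Suppose first that $F$ has an exceptional point $x_0\in\C^*$. Then $F^n$ has local degree $d^n$ at $x_0$. So some non-zero linear combination of $P_n$ and $Q_n$ vanishes at $x_0$ to order at least $d^n$. Fact \ref{fact:hajos} gives $\ell^*(F^n)>d^n$.

Otherwise, since $F\neq ax^{\pm d}$, exactly one of $0$ and $\infty$ is exceptional. Conjugating by $1/x$ if necessary, we may assume that $F$ is a polynomial. On every sufficiently large circle $\{|x|=r\}$, the functions $d^{-n}\log|F^n|$ converge uniformly to the Green function $G$ of $F$. Lemma \ref{lem:radial}, applied to $P_n$ and to $Q_n$, shows that
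\[
\int_0^{2\pi}\left|\log|F^n(re^{i\theta})|-\log\frac{\|P_n\|_r}{\|Q_n\|_r}\right|\frac{d\theta}{2\pi}\leq(1+\log C_0)\,\ell^*(F^n).
\]
If $\ell^*(F^n)/d^n$ tends to $0$ along a subsequence, then $G$ is constant on every large circle. Near infinity, $G$ is harmonic and equals $\log|x|+O(1)$, so $G=\log|x|+c_0$ for a constant $c_0$. The identity $G\circ F=dG$ then shows that $|F(x)/x^d|$ is constant. Hence $F=ax^d$, a contradiction.

\smallskip
\textbf{Condition (2).} Identify $\C$ with $\C_p$ in such a way that the given multiplier has absolute value greater than $1$. The periodic point is then repelling, so it lies in the Julia set and is not exceptional. Its backward orbit is infinite, and so the Julia set contains a point $x_0\in\C_p^*$.

We use the theorem of Favre and Rivera-Letelier \cite[Th\'eor\`eme A]{FRL}. It provides a probability measure $\mu_F$ on the Berkovich projective line, whose support is the Julia set, such that $d^{-n}(F^n)^*\delta_b\to\mu_F$ for every non-exceptional point $b$. Fix such a point $b\in\C_p$. The open Berkovich disc of center $x_0$ and radius $|px_0|$ has positive $\mu_F$-measure. So there exists $c_1>0$ such that, for large $n$, the equation $F^n(x)=b$ has at least $c_1d^n$ solutions in the small disc
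\[
\{|x-x_0|\leq|px_0|\},
\]
counted with multiplicity. These are zeros of $P_n-bQ_n$, with at least the same multiplicities. Lemma \ref{lem:padic} gives $c_1d^n\leq C\,\ell^*(F^n)$, as required.
\end{proof}

\begin{remark}\label{rem:coordinates}
Proposition \ref{prop:cover} also gives a linear bound in terms of $\ell^*$ for every inner function after a suitable change of variable. Let $h_0\in\C_p(x)$ have good reduction, and let $B$ be a residue class at which the reduced map is not totally ramified. Let $\mu$ be a M\"obius transformation with $\mu(0),\mu(\infty)\in B$, and put $h=h_0\circ\mu$.

The function $h_0$ maps each residue class onto a residue class, and every fiber of the reduced map contains a class other than $B$. Hence $h_0(\bP^1\setminus B)=\bP^1$. On the other hand, $\mu^{-1}(\bP^1\setminus B)$ is a closed disc containing neither $0$ nor $\infty$, that is, a small disc. Therefore $\deg g\leq C\,\ell^*(g\circ h)$ for all non-constant $g$.
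\end{remark}

\end{document}
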